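# A sum rule for black hole lasers in Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite one-dimensional condensate whose flow is supersonic between a white hole horizon and a black hole horizon. We prove that, as the horizons are moved apart, the growth rates of its complex frequency modes obey a sum rule. Per unit frequency they add up to $(4\pi)^{-1}\ln[(1+n_{\rm B})(1+n_{\rm W})]$, where $n_{\rm B}$ and $n_{\rm W}$ are the exact Hawking spectra of the two horizons taken separately. Any instabilities of the isolated horizons simply add to this, and monotonic horizons have none. The proof starts from the Bogoliubov–de Gennes equation. It uses no WKB approximation, no expansion in the Bogoliubov coefficients and no decoupling of the $u$ and $v$ modes. We also obtain the limiting joint distribution of frequencies and growth rates. For Planckian spectra the sum of all growth rates is $(\kappa_{\rm B}+\kappa_{\rm W})/24$.

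## 1. Introduction

A fluid that becomes supersonic should emit the acoustic counterpart of Hawking radiation [1]. Corley and Jacobson found that, with superluminal dispersion, a second horizon sends the negative energy partners back and turns this emission into an instability [2, 3]. The effect was later described by a discrete set of complex frequencies $\lambda_a=\omega_a+i\Gamma_a$, first for a scalar field [4] and then for phonons in a condensate by Finazzi and Parentani [5]. In these works $\omega_a$ obeys a Bohr–Sommerfeld condition and

$$
2T^{\rm b}\,\Gamma_a\simeq |z|^2+|w|^2+2|zw|\cos\vartheta_a . \tag{1}
$$

Here $T^{\rm b}$ is the bouncing time, $\vartheta_a$ is a phase, and $z,w$ are the ratios of Bogoliubov coefficients at the two horizons. Equation (1) is semi-classical and ignores the co-propagating $v$ mode. It also assumes $|z|,|w|\ll1$, which fails at low frequency, where the radiation is strongest.

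The first aim of this paper is an exact relation between the laser spectrum and Hawking radiation. For monotonic horizons a distance $2L$ apart we shall prove

$$
\lim_{L\to\infty}\sum_a\Gamma_a=\int_0^{\omega_{\max}}\frac{d\omega}{2\pi}\,\ln\big[(1+n_{\rm B}(\omega))(1+n_{\rm W}(\omega))\big], \tag{2}
$$

together with the corresponding statement in every frequency window. Each $\Gamma_a$ oscillates with $L$ and tends to zero, while the sum converges. The second aim is to find how this total is shared among the modes.

The spectrum has been studied repeatedly since [5]. The horizon phases were computed in [6]. For step profiles, the lengths at which modes appear were found exactly [7], and the nonlinear evolution was followed in [7, 8]. The gain per bounce of a wave packet, without the $v$ mode, is given in [2, 3]. To our knowledge, no exact relation of the type (2) has been obtained. In the general theory of long plateaus, eigenvalues are known to accumulate on the so-called absolute spectrum [9]. That set is real here, so the growth rates belong to the next order.

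Three known ideas enter the proof. One is the Evans function and its continuation across the continuous spectrum [10, 11]. Another is the additivity of phase-averaged logarithms of scattering amplitudes, familiar from disordered conductors [12] and from Herman's subharmonicity argument [13]. The third is the counting of zeros of almost periodic functions by the mean of their logarithm [14].

Section 2 defines the flows and the mode equation. Section 3 states and proves the result, with the estimates collected in two appendices. Section 4 gives its consequences.

## 2. Framework

### 2.1. Black-hole–white-hole geometries

We set $\hbar=m=1$. A stationary flow is specified by $p(x)=(v(x),c(x))$, where $v<0$ is the velocity and $c$ the speed of sound. By continuity we can normalize the density to $\rho=-1/v$. We assume that $|v|$ and $c$ are measurable and lie between two positive constants independent of $L$. Steps are allowed.

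Let $p_{\rm I}$ and $p_{\rm III}$ be homogeneous subsonic states, and $p_{\rm II}$ a homogeneous supersonic one. The white hole profile $p_{\rm W}(x)$ tends to $p_{\rm I}$ on the left and to $p_{\rm II}$ on the right. The black hole profile $p_{\rm B}(x)$ goes from $p_{\rm II}$ to $p_{\rm III}$. All four limits are approached as $O(e^{-\alpha|x|})$ for some $\alpha>0$. The laser is any family $p_L$ such that

$$
\begin{aligned}
|p_L(x)-p_{\rm W}(x+L)|&\le Ce^{-\alpha(L+|x|)}, && x<0,\\
|p_L(x)-p_{\rm B}(x-L)|&\le Ce^{-\alpha(L+|x|)}, && x>0 .
\end{aligned} \tag{3}
$$

We write $\ell=2L$. This class contains the products of hyperbolic tangents of [5], with exponent $n\ge1$, and the steps of [7].

We call the horizons *monotonic* if $c$ and $\rho$ are both non-decreasing in $p_{\rm B}$ and both non-increasing in $p_{\rm W}$. For the profiles of [5] this means $0\le q\le1$.

### 2.2. The mode equation

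For a perturbation $e^{-i\lambda t}\Phi(x)$ with $\Phi=(\phi,\varphi)^{\rm T}$, the Bogoliubov–de Gennes equation of [5, 15] is

$$
(K-iv\sigma_3\partial_x)\Phi=\lambda\sigma_3\Phi,\qquad K=-\frac1{2\rho}\partial_x\rho\,\partial_x+c^2(1+\sigma_1), \tag{4}
$$

where $\sigma_i$ are the Pauli matrices. With $\Pi=\rho\Phi'-i\sigma_3\Phi$ and $Y=(\Phi,\Pi)$, it becomes

$$
Y'=AY,\qquad A=\frac1\rho\begin{pmatrix} i\sigma_3&1\\ 2\rho^2[c^2(1+\sigma_1)-\lambda\sigma_3]-1& i\sigma_3\end{pmatrix}. \tag{5}
$$

The matrix $A$ is traceless, and $Y$ is continuous across steps. The non-degenerate Hermitian form

$$
J(Y_1,Y_2)=\frac1{2i}\big(\Phi_1^\dagger\Pi_2-\Pi_1^\dagger\Phi_2\big) \tag{6}
$$

is independent of $x$ for two solutions with complex conjugate frequencies. At real frequency, $J(Y,Y)$ is the current of the Bogoliubov norm.

## 3. Theoretical analysis

### 3.1. Spectrum of bound modes

A complex frequency is a value $\lambda=\omega+i\Gamma$, with $\Gamma\ne0$, for which (5) has a solution decaying at both ends. The facts in this subsection apply to $p_L$, $p_{\rm W}$ and $p_{\rm B}$ alike.

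The map $\Phi\to\sigma_1\Phi^*$ shows that the spectrum is symmetric under $\lambda\to-\lambda^*$, with multiplicities. It is also symmetric under $\lambda\to\lambda^*$. Indeed, the solutions decaying at a given end form a plane (section 3.2.1), and the planes at $\lambda$ and $\lambda^*$ are $J$-orthogonal complements. If the left and right planes intersect, so do their complements.

Let $\langle\cdot,\cdot\rangle$ be the ordinary scalar product with weight $\rho$. The operator on the left of (4) is symmetric, so its expectation value vanishes on a complex frequency mode. This gives $\|\Phi'\|\le2\sup|v|\,\|\Phi\|$. Taking the product of (4) with $\sigma_3\Phi$ then yields

$$
|\lambda|\le\Lambda_0\equiv4\sup v^2+2\sup c^2 . \tag{7}
$$

We take the suprema over all the profiles, so that $\Lambda_0$ is independent of $L$.

Next, (4) reads $K\Phi=\sigma_3(\lambda+iv\partial_x)\Phi$, so $\langle(\lambda+iv\partial_x)\Phi,K\Phi\rangle$ is real. Using $\rho v=-1$, its imaginary part gives

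$$
\Gamma\,\langle\Phi,K\Phi\rangle={\rm Re}\!\int\!\Phi'^\dagger K\Phi\,dx=\frac14\int|\rho\Phi'|^2\,d(v^2)-\frac12\int|\phi+\varphi|^2\,d(c^2). \tag{8}
$$

The last equality is an integration by parts, valid for monotonic profiles even with steps.

Since $\langle\Phi,K\Phi\rangle>0$, equation (8) excludes $\Gamma>0$ for a monotonic black hole and $\Gamma<0$ for a monotonic white hole. By the symmetry $\lambda\to\lambda^*$, *an isolated monotonic horizon has no complex frequency*.

### 3.2. Mode analysis

#### 3.2.1. Homogeneous flows

Plane waves $e^{ikx}$ obey

$$
P(k)\equiv \tfrac14k^4+c^2k^2-(\lambda-vk)^2=0 . \tag{9}
$$

The four roots sum to zero. For $\Gamma\neq0$ none is real, and taking $\lambda=i\Gamma$ large shows that two lie in each half-plane.

Real roots lie on the branches $\omega=vk\pm\Omega(k)$, with $\Omega=k\sqrt{c^2+k^2/4}$. Their norm $\Phi^\dagger\sigma_3\Phi$ has the sign of $\omega-vk$, and their current is $\rho\,(d\omega/dk)\,\Phi^\dagger\sigma_3\Phi$.

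In a subsonic state, for $\omega>0$, there are two positive norm waves, a right mover $u$ and a left mover $v$. The other two roots are complex conjugates. The same holds in state II above $\omega_{\max}$, the local maximum of $vk+\Omega(k)$.

For $|\omega|<\omega_{\max}$, state II has three real roots $k_1<k_2<k_u$ on the branch $vk+\Omega$, and one root $k_v$ on the other branch. For $0<\omega<\omega_{\max}$ their properties are as follows.

| wave | $u$ | $1$ | $2$ | $v$ |
|---|---|---|---|---|
| sign of $k_j'=dk_j/d\omega$ | + | + | − | − |
| norm | + | − | − | + |
| current | + | − | + | − |

We normalize each wave to unit current. A superposition with amplitudes $\xi_j$ then carries

$$
J=|\xi_u|^2+|\xi_2|^2-|\xi_v|^2-|\xi_1|^2 . \tag{10}
$$

#### 3.2.2. A single horizon

Fix $0<\omega<\omega_{\max}$. By Levinson's theorem [16], in each asymptotic region there is a basis of solutions asymptotic to the four plane waves.

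Let $\mathcal V_{\rm W}$ be the plane of white hole solutions that contain, on the subsonic side, only the outgoing wave and the decaying mode. We describe its elements by their amplitudes $\xi_j$ on the supersonic side. Define $\mathcal V_{\rm B}$ in the same way. Evaluating the current on the subsonic side gives $J\le0$ on $\mathcal V_{\rm W}$ and $J\ge0$ on $\mathcal V_{\rm B}$.

These planes can be parametrized in two ways. The usual one expresses reflected waves in terms of incident ones:

$$
\begin{pmatrix}\xi_u\\ \xi_1\end{pmatrix}=R^{\rm W}\begin{pmatrix}\xi_v\\ \xi_2\end{pmatrix}\ \text{on }\mathcal V_{\rm W},\qquad
\begin{pmatrix}\xi_v\\ \xi_2\end{pmatrix}=R^{\rm B}\begin{pmatrix}\xi_u\\ \xi_1\end{pmatrix}\ \text{on }\mathcal V_{\rm B}. \tag{11}
$$

These matrices exist except at isolated frequencies (appendix A). They amplify, and this is the origin of the laser effect.

The second parametrization sorts the waves by the sign of their current:

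$$
\begin{pmatrix}\xi_u\\ \xi_2\end{pmatrix}=Z^{\rm W}\begin{pmatrix}\xi_v\\ \xi_1\end{pmatrix}\ \text{on }\mathcal V_{\rm W},\qquad
\begin{pmatrix}\xi_v\\ \xi_1\end{pmatrix}=Z^{\rm B}\begin{pmatrix}\xi_u\\ \xi_2\end{pmatrix}\ \text{on }\mathcal V_{\rm B}. \tag{12}
$$

By (10) and the sign of $J$, these matrices always exist and satisfy $\|Z^{\rm W}\|,\|Z^{\rm B}\|\le1$.

Now send the negative norm wave 1, with unit amplitude, onto the black hole. Let $t$ be the amplitude of the wave that escapes. The number of positive energy phonons emitted in vacuum, summed over both channels, is $n_{\rm B}=|t|^2+|R^{\rm B}_{v1}|^2$ [15]. Define $n_{\rm W}$ likewise, with wave 2 incident on the white hole. Conservation of the current gives

$$
|R^{\rm B}_{21}|^2=1+n_{\rm B},\qquad |R^{\rm W}_{12}|^2=1+n_{\rm W}. \tag{13}
$$

### 3.3. The round trip and its phase average

Suppose that crossing the cavity from left to right multiplies $\xi_j$ by $z_j$. The round-trip determinant is

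$$
\mathcal P(\omega;z)=\det\!\big[1-R^{\rm B}\,{\rm diag}(z_u,z_1)\,R^{\rm W}\,{\rm diag}(z_v,z_2)^{-1}\big]. \tag{14}
$$

For $y\ge0$ we define its logarithmic mean

$$
M(\omega,y)=\int_{[0,2\pi]^4}\frac{d^4\theta}{(2\pi)^4}\,\ln\big|\mathcal P\big(\omega;\,z_j=e^{i\theta_j-yk_j'(\omega)}\big)\big| . \tag{15}
$$

At $y=0$ this can be evaluated exactly. Form the $4\times4$ determinant of a basis of $\mathcal V_{\rm W}$, with amplitudes multiplied by $z_j$, and a basis of $\mathcal V_{\rm B}$. For the bases defined by (11) it equals $\pm z_vz_2\mathcal P$.

The changes of basis between (11) and (12) are triangular, with determinants $R^{\rm W}_{12}$ and $R^{\rm B}_{21}$. Computing the same determinant with (12) therefore gives

$$
|\mathcal P|=\Big|R^{\rm W}_{12}R^{\rm B}_{21}\,\frac{z_1}{z_2}\Big|\;\big|\det(1-X)\big|,\qquad X=Z^{\rm B}\,{\rm diag}(z_u,z_2)\,Z^{\rm W}\,{\rm diag}(z_v,z_1)^{-1}. \tag{16}
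$$

When all $|z_j|=1$ we have $\|X\|\le1$. A common shift of $\theta_u$ and $\theta_2$ multiplies $X$ by a phase. The mean of $\ln|1-se^{i\theta}|$ vanishes for $|s|\le1$. Applying this to each eigenvalue of $X$, the last factor of (16) drops out of (15), and (13) gives

$$
M(\omega,0)=\tfrac12\ln\big[(1+n_{\rm B})(1+n_{\rm W})\big]. \tag{17}
$$

### 3.4. The sum rule

Let $\lambda_a$ run over all the frequencies of $p_L$ with $\Gamma_a>0$. We include both signs of $\omega_a$, whereas [5] lists only one. Let $\lambda_b$ run over those of the isolated profiles $p_{\rm W}$ and $p_{\rm B}$. Multiplicities are the orders of the zeros of the Evans functions defined in appendix A. All these sets are finite. We write $(s)_+=\max(s,0)$.

**Theorem.** *For every family of flows of section 2.1, every continuous function $f$ and every $y\ge0$,*

$$
\lim_{L\to\infty}\sum_a\Big(\Gamma_a-\frac y\ell\Big)_{\!+}f(\omega_a)=\int_{-\omega_{\max}}^{\omega_{\max}}\frac{d\omega}{2\pi}\,f(\omega)\,M(|\omega|,y)+\sum_b\Gamma_bf(\omega_b). \tag{18}
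$$

*For monotonic horizons the last sum is absent. In that case, taking $y=0$,*

$$
\lim_{L\to\infty}\sum_a\Gamma_af(\omega_a)=\int_{-\omega_{\max}}^{\omega_{\max}}\frac{d\omega}{4\pi}\,f(\omega)\,\ln\big[(1+n_{\rm B}(|\omega|))(1+n_{\rm W}(|\omega|))\big]. \tag{19}
$$

Equation (2) is the case $f=1$. The integrability of $M$ is part of the statement.

### 3.5. Proof of the sum rule

Appendix A constructs Evans functions $E_L,E_{\rm W},E_{\rm B}$ and a normalizing factor $d$, with the following properties.

**(a)** They are holomorphic for $\Gamma>0$. They continue holomorphically across each real point, in the variable $(\lambda\mp\omega_{\max})^{1/2}$ at $\pm\omega_{\max}$. For $\Gamma>0$, the zeros of the first three are the complex frequencies, and $d\ne0$. By (7) none vanishes identically, so their zeros are finite in number in any bounded part of $\Gamma\ge0$.

**(b)** $E_L\to E_\infty\equiv E_{\rm W}E_{\rm B}/d$, locally uniformly in $\Gamma>0$.

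**(c)** Let the polynomial $\Delta(\lambda)$ be the discriminant of (9) in state II. On compact subsets of $\Gamma\ge0$, uniformly in $L$,

$$
|E_L(\lambda)|\le C/|\Delta(\lambda)| . \tag{20}
$$

**(d)** Let $\Theta$ be the discrete set made of $0$, $\pm\omega_{\max}$ and the real zeros of $E_{\rm W}E_{\rm B}$. Uniformly for $\omega$ in a compact subset of $(0,\infty)\setminus\Theta$ and for bounded complex $\zeta$,

$$
\frac{E_L(\omega+\zeta/\ell)}{E_\infty(\omega)}=\mathcal P\big(\omega;\,z_j=e^{i\ell k_j(\omega)+i\zeta k_j'(\omega)}\big)+o(1). \tag{21}
$$

For $\omega>\omega_{\max}$, $\mathcal P$ stands for $1-r(\omega)z_u/z_v$, where $|r|\le1$. Its logarithmic mean $M(\omega,y)$ vanishes for all $y\geq0$.

**Reduction to a line integral.** Put

$$
\eta=y/\ell,\qquad u_L=\ln|E_L|,\qquad u_\infty=\ln|E_\infty|,
$$

$$
\mu_L=\sum_a(\Gamma_a-\eta)_+\,\delta_{\omega_a},\qquad \mu_\infty=\sum_b\Gamma_b\,\delta_{\omega_b}.
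$$

Take $f$ smooth with compact support. Let $\chi$ be a smooth cutoff equal to 1 on $[0,\Lambda_0+1]$, and set $\psi=(\Gamma-\eta)f(\omega)\chi(\Gamma)$.

The Laplacian of $u_L$ is $2\pi$ times the counting measure of the zeros. Green's formula in the half-plane $\Gamma>\eta$ therefore gives

$$
2\pi\int f\,d\mu_L=\iint_{\Gamma>\eta}u_L\,\nabla^2\psi\;d\omega\,d\Gamma+\int f(\omega)\,u_L(\omega+i\eta)\,d\omega . \tag{22}
$$

By (a), the singularities of $u_L$ on the boundary are isolated and logarithmic. A semicircle of radius $\epsilon$ around one of them contributes $O(\epsilon\ln\epsilon)$, so they add nothing. The same formula holds for $E_\infty$ with $\eta=0$.

By (b), $u_L\to u_\infty$ in $L^1$ on compact subsets of $\Gamma>0$. By (B.1), a strip $0<\Gamma<\epsilon$ contributes $O(\epsilon)$ to the double integral, uniformly in $L$. Hence the double integrals converge, and

$$
2\pi\int f\,d(\mu_L-\mu_\infty)=\int f(\omega)\,\big[u_L(\omega+i\eta)-u_\infty(\omega)\big]\,d\omega+o(1). \tag{23}
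$$

**Regular frequencies.** Let $f$ be supported in an interval of $(0,\infty)\setminus\Theta$. By (21), the bracket in (23) is governed by $\ln|\mathcal P|$ at $\zeta=iy$, with rapidly turning phases $\ell k_j(\omega)$. Appendix B shows that these phases equidistribute and that the zeros of $\mathcal P$ do not affect the average:

$$
\int f(\omega)\,\big[u_L(\omega+i\eta)-u_\infty(\omega)\big]\,d\omega\longrightarrow\int f(\omega)\,M(\omega,y)\,d\omega . \tag{24}
$$

**Exceptional frequencies.** It remains to show that no weight collects on $\Theta$. This matters most at $\omega=0$, where the Hawking spectra generally diverge.

The positive measures $\mu_L$ are supported in $[-\Lambda_0,\Lambda_0]$. Their mass is bounded, by (23) and (B.1). Let $\mu$ be any weak limit point.

By (b) and Hurwitz's theorem, each $\lambda_b$ attracts zeros of $E_L$ with the same total multiplicity. Thus $\mu\ge\mu_\infty$. On the other hand, inserting (20) in (23) for $f\ge0$ gives

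$$
\mu-\mu_\infty\le\frac1{2\pi}\big(\ln C-\ln|\Delta(\omega)|-u_\infty(\omega)\big)\,d\omega .
$$

The right-hand side has a locally integrable density. Hence $\mu-\mu_\infty$ is absolutely continuous and gives no weight to $\Theta$.

Its density is fixed by (24) for $\omega>0$, and by the symmetry $\lambda\to-\lambda^*$ for $\omega<0$. All limit points therefore coincide, which proves (18). Equation (19) follows from (17) and section 3.1. ∎

## 4. Consequences

In this section the horizons are monotonic.

### 4.1. The Hawking spectrum from the laser spectrum

Suppose that $p_{\rm W}(x)=p_{\rm B}(-x)$. The map $\Phi(x)\to\Phi(-x)^*$ relates the two scattering problems and exchanges incoming and outgoing waves. A pseudo-unitary matrix and its inverse have diagonal elements of equal modulus, so $n_{\rm W}=n_{\rm B}=n$.

Equation (19) can then be inverted. For almost every $\omega\in(0,\omega_{\max})$,

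$$
1+n(\omega)=\exp\Big[\lim_{\delta\to0}\,\lim_{L\to\infty}\frac{2\pi}{\delta}\sum_{\omega<\omega_a<\omega+\delta}\Gamma_a\Big]. \tag{25}
$$

The classical growth rates of a long symmetric cavity thus determine the spontaneous emission of one horizon, including all dispersive corrections.

### 4.2. Thermal horizons

When $\omega_{\max}$ is much larger than the surface gravity $\kappa$ and the $u$–$v$ mixing is weak, the spectrum is close to $n=(e^{2\pi\omega/\kappa}-1)^{-1}$ [6, 15]. For this spectrum,

$$
\int_0^\infty\frac{d\omega}{2\pi}\,\ln(1+n)=\frac\kappa{24}.
$$

To the accuracy of the Planck law, (2) therefore becomes

$$
\lim_{L\to\infty}\sum_a\Gamma_a=\frac{\kappa_{\rm B}+\kappa_{\rm W}}{24}. \tag{26}
$$

Neither the dispersive scale nor the depth of the supersonic region appears.

We can compare this with (1). Take $|z|^2=e^{-2\pi\omega/\kappa_{\rm W}}$, $|w|^2=e^{-2\pi\omega/\kappa_{\rm B}}$ and the density of modes $T^{\rm b}/2\pi$, and average the cosine to zero. The sum is $(\kappa_{\rm B}+\kappa_{\rm W})/4\pi^2$. The first-order formula thus accounts for a fraction $6/\pi^2\approx0.61$ of the total, however long the cavity is.

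The sum rule also has a quantum interpretation, on which the proof does not depend. In the Hamiltonian of [5], each pair $\lambda_a,-\lambda_a^*$ is a two-mode squeezer, whose initial vacuum survives with probability $\cosh^{-2}\Gamma_at$. So $\sum_a\Gamma_a$ is the late-time decay rate of the vacuum.

For an isolated horizon, $t\,d\omega/2\pi$ modes pass in a time $t$, and each stays empty with probability $1/(1+n)$. Equation (2) then says that the vacuum of a long laser decays at the sum of the rates of its two horizons. The quantity $\sum_a\Gamma_a$ is also the Kolmogorov–Sinai rate, which controls entanglement growth in unstable bosonic systems [17].

### 4.3. The distribution of growth rates

For $f\ge0$ the sum in (18) is convex in $y$. Its derivative therefore converges wherever the limit is differentiable. For all but countably many $y>0$,

$$
\lim_{L\to\infty}\frac1\ell\sum_{\Gamma_a>y/\ell}f(\omega_a)=-\frac{d}{dy}\int_{-\omega_{\max}}^{\omega_{\max}}\frac{d\omega}{2\pi}\,f(\omega)\,M(|\omega|,y). \tag{27}
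$$

This is the limiting joint law of $(\omega_a,\ell\Gamma_a)$, with all four waves taken into account.

It becomes elementary if one drops the $v$ mode, as in the analytic treatment of [5]. Then $\mathcal P$ is the function $1-S_{22}$ of that paper. It has three terms, with independent relative phases and with moduli

$$
1,\qquad s_1=\sqrt{(1+n_{\rm B})(1+n_{\rm W})}\;e^{-y\tau_1},\qquad s_u=\sqrt{n_{\rm B}n_{\rm W}}\;e^{-y\tau_u},
$$

where $\tau_j=k_j'-k_2'$.

By Jensen's formula, $M$ is the mean over $\theta$ of $\ln\max(s_1,|1+s_ue^{i\theta}|)$. Hence $\partial M/\partial\ln s_1=\vartheta_1/\pi$, where $\vartheta_1$ is the angle opposite to $s_1$ in the triangle with sides $1,s_1,s_u$. The same holds for $s_u$. This is the derivative of the Cassaigne–Maillot formula [18].

The number of modes per unit frequency with $\Gamma_a>y/\ell$ is thus

$$
-\frac{\ell}{2\pi}\,\partial_yM=\frac{\ell}{2\pi^2}\,(\tau_1\vartheta_1+\tau_u\vartheta_u). \tag{28}
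$$

If no triangle exists, the angle opposite to the longest side is $\pi$ and the others vanish. At $y=0$ one has $s_1\ge1+s_u$. For radiating horizons, (28) therefore tends as $y\to0$ to the Bohr–Sommerfeld density $\ell\tau_1/2\pi$ of [4, 5].

### 4.4. Step profiles

For the model of [7], $v$ is uniform and $c$ jumps between $c_{\rm II}$ and $c_{\rm I}=c_{\rm III}$. The scattering problem is then algebraic [19], and the right-hand side of (2) can be written explicitly.

Normalize the plane waves by $\phi+\varphi=k^2$ and $\phi-\varphi=2(\omega-vk)$. On both sides, $(\Phi,\Phi')$ is then the same invertible linear function of $(1,k,k^2,k^3)$. Let $q_u,q_v$ be the real exterior roots and $q_+$ the decaying one.

The solution with wave 1 incident involves the five roots $k_1,k_2,k_v,q_u,q_+$. By Vandermonde's identity, the amplitude of each is inversely proportional, up to a sign, to the product of its differences with the other four. The current of an interior wave is $\rho k^2\partial_kP$. Evaluating the exterior polynomial at an interior root $k$ gives

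$$
|(k-q_u)(k-q_v)|\,|k-q_+|^2=4(c_{\rm I}^2-c_{\rm II}^2)k^2 .
$$

Combining these facts with (13), we find

$$
\lim_{L\to\infty}\sum_a\Gamma_a=\frac1\pi\int_0^{\omega_{\max}}\!d\omega\,\ln\left|\frac{(k_1-k_v)(k_2-k_u)(k_1-q_u)(k_2-q_v)}{(k_1-k_u)(k_2-k_v)(k_1-q_v)(k_2-q_u)}\right| . \tag{29}
$$

## 5. Conclusions

We have shown that the complex frequencies of a long black hole laser are governed by the exact scattering data of its two horizons. Their limiting distribution (27) involves the full reflection matrices. The sum of the growth rates in any frequency window involves only the two Hawking spectra, through (19). This turns the description of the laser effect as self-amplified Hawking radiation into an identity, valid for any dispersive scale and any strength of the mode mixing.

The theorem concerns the linearized equation and the limit $L\to\infty$, and we have not derived a rate of convergence. Short cavities can depart from it appreciably. For the two short cavities in table 1 of [5], the listed rates add up to about $0.11\kappa$ and $0.28\kappa$, counting the imaginary frequency once and the others twice. The thermal value (26) is $0.125\kappa$ for both. That value also relies on the Planck approximation, whereas (2), (18), (19) and (29) do not.

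## Appendix A. The Evans function of a long cavity

We work with bivectors, that is, elements of $\Lambda^2\mathbb C^4$. On them $A$ acts by

$$
\mathcal A(Y_1\wedge Y_2)=AY_1\wedge Y_2+Y_1\wedge AY_2 .
$$

The wedge product of two bivectors is a number. Since ${\rm tr}\,A=0$, it is independent of $x$ for two solutions of $w'=\mathcal Aw$.

**Homogeneous states.** For a root $k$ of (9), an eigenvector $Y(k)$ of $A$ is given by

$$
\Phi=\big(c^2,\ \lambda-vk-\tfrac12k^2-c^2\big)^{\rm T},\qquad \Pi=i(\rho k-\sigma_3)\Phi .
$$

Its components have degrees $0,2,1,3$ in $k$, with constant non-zero leading coefficients. Thus $Y(k)=N(\lambda)(1,k,k^2,k^3)^{\rm T}$, where $\det N$ is a non-zero constant.

For $\Gamma>0$, let $k,\tilde k$ be the two roots of state $s$ in the lower half-plane, and put

$$
\gamma_s=i(k+\tilde k),\qquad e_s=\frac{Y(k)\wedge Y(\tilde k)}{k-\tilde k}.
$$

Define $\tilde e_s$ likewise with the two upper roots. These bivectors are polynomial in $\lambda$ and in the symmetric functions of each pair, and they never vanish. They are eigenvectors of $\mathcal A_s$, with eigenvalues $\gamma_s$ and $-\gamma_s$.

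For $\Gamma\ge0$ all eigenvalues of $\mathcal A_s$ have real parts between $\pm{\rm Re}\,\gamma_s$. For $\Gamma>0$ the other four lie strictly between.

The factor $d=e_{\rm II}\wedge\tilde e_{\rm II}$ is a constant times the product of the differences between lower and upper roots. It vanishes only at $\pm\omega_{\max}$.

On the real axis the roots are simple, with two exceptions. At $\lambda=0$ the two small roots, $\lambda/(v\pm c)+\dots$, are analytic. At $\pm\omega_{\max}$ there is a square-root branch point in state II. So all these quantities continue as described in (a).

**One horizon.** Fix $\lambda_0$ with ${\rm Im}\,\lambda_0\ge0$. We work in a small complex disc around it, using the square-root variable if necessary. Let $\mathcal B=\mathcal A_{\rm II}-\gamma_{\rm II}$, and let $Q$ be its spectral projector on the eigenvalues that are purely imaginary at $\lambda_0$.

There is a $\beta\in(0,\alpha/2)$ with the following property. For $0<\epsilon<\beta/2$, on a small enough disc and for $x\ge0$,

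$$
\|e^{x(\mathcal A_s-\gamma_s)}\|\le Ce^{\epsilon x},\qquad\|e^{-x\mathcal B}Q\|\le Ce^{\epsilon x},\qquad\|e^{x\mathcal B}(1-Q)\|\le Ce^{-\beta x}. \tag{A.1}
$$

For the white hole, define $w_{\rm W}=e^{\gamma_{\rm I}x}m_-(x)$ by the Volterra equation

$$
m_-(x)=e_{\rm I}+\int_{-\infty}^xe^{(x-x')(\mathcal A_{\rm I}-\gamma_{\rm I})}\big(\mathcal A(x')-\mathcal A_{\rm I}\big)\,m_-(x')\,dx'. \tag{A.2}
$$

For $x\le0$ the kernel is bounded by $Ce^{(\alpha-\epsilon)x'}$. Iteration therefore gives a unique bounded solution, holomorphic on the disc.

For $\Gamma>0$, $w_{\rm W}$ represents the plane of solutions decaying on the left [10]. For real $\omega\ne0$, the wedge of the outgoing and decaying Levinson solutions, suitably normalized, also satisfies (A.2). In that case $w_{\rm W}$ represents the plane of section 3.2.2.

For $x\ge0$ put $m=e^{-\gamma_{\rm II}x}w_{\rm W}$. Then $m'=\mathcal Bm+(\mathcal A-\mathcal A_{\rm II})m$, and Gronwall's inequality gives $m=O(e^{\epsilon x})$. The bivector

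$$
U_{\rm W}=Qm(0)+\int_0^\infty e^{-x\mathcal B}Q\,(\mathcal A-\mathcal A_{\rm II})\,m\,dx
$$

is therefore well defined and holomorphic. Splitting the variation of constants formula with $Q$ and $1-Q$, and using (A.1), we get

$$
m(x)=e^{x\mathcal B}U_{\rm W}+O(e^{-\beta x}). \tag{A.3}
$$

For the black hole we start from $w_{\rm B}\simeq e^{-\gamma_{\rm III}x}\tilde e_{\rm III}$ at $+\infty$. The same steps give, for $x\le0$,

$$
e^{\gamma_{\rm II}x}w_{\rm B}(x)=e^{x(\mathcal A_{\rm II}+\gamma_{\rm II})}U_{\rm B}+O(e^{-\beta|x|}).
$$

We define $E_{\rm W}=U_{\rm W}\wedge\tilde e_{\rm II}$ and $E_{\rm B}=e_{\rm II}\wedge U_{\rm B}$. By (A.3), $E_{\rm W}=\lim_{x\to\infty}m(x)\wedge\tilde e_{\rm II}$, so it does not depend on the disc. For $\Gamma>0$ it is the wedge of the left and right decaying planes, and it vanishes exactly when they intersect. The same holds for $E_{\rm B}$.

**Two horizons.** Let $w_L^-$ and $w_L^+$ be the solutions for $p_L$ with the asymptotic forms of $w_{\rm W}(x+L)$ and $w_{\rm B}(x-L)$. Define

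$$
E_L=e^{-\gamma_{\rm II}\ell}\,w_L^-\wedge w_L^+ .
$$

The same construction shows that $E_L$ is holomorphic on the disc. This completes (a).

By (3), (A.2) and Gronwall's inequality, replacing $p_{\rm W}$ by the shifted $p_L$ changes $m(L)$ by $O(e^{(\epsilon-\alpha)L})$. The same holds on the right. Evaluating the wedge at $x=0$ with (A.3), we obtain, uniformly on the disc,

$$
E_L=\big(e^{\ell\mathcal B}U_{\rm W}\big)\wedge U_{\rm B}+O(e^{-\beta L/2}). \tag{A.4}
$$

The remaining properties follow from this formula.

*Property (b).* If ${\rm Im}\,\lambda_0>0$, then $Q$ has rank one. Hence $U_{\rm W}=(E_{\rm W}/d)\,e_{\rm II}$ and $U_{\rm B}=(E_{\rm B}/d)\,\tilde e_{\rm II}$, and the main term of (A.4) is $E_\infty$.

*Property (c).* The matrix $A_{\rm II}$ is diagonalized by $NV$, where $V$ is the Vandermonde matrix of the roots and $|\det V|^2\propto|\Delta|$. For $\Gamma\ge0$ the eigenvalues of $e^{\ell\mathcal B}$ have modulus at most 1. So $\|e^{\ell\mathcal B}\|\le C\|V^{-1}\|^2\le C/|\Delta|$ on compact sets. Covering a compact set by finitely many discs gives (20).

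*Property (d) for $0<\lambda_0<\omega_{\max}$.* Now $Q=1$. At real frequency, $U_{\rm W}$ and $U_{\rm B}$ are the bivectors of the amplitude planes $\mathcal V_{\rm W}$ and $\mathcal V_{\rm B}$.

Since $\tilde e_{\rm II}\propto Y(k_u)\wedge Y(k_1)$, the condition $E_{\rm W}\ne0$ says that $\mathcal V_{\rm W}$ is a graph over $(\xi_v,\xi_2)$. This is the condition for $R^{\rm W}$ to exist, and similarly for $R^{\rm B}$.

The main term of (A.4) is a sum of six exponentials $e^{i\ell(k_i+k_j-k_v-k_2)}$ with holomorphic coefficients. The constant term is $E_\infty$. At real frequency, the sum is proportional to the $4\times4$ determinant of section 3.3 divided by $z_vz_2$, and so equals $E_\infty\mathcal P$. Using

$$
\ell k_j(\omega+\zeta/\ell)=\ell k_j(\omega)+\zeta k_j'(\omega)+O(1/\ell)
$$

gives (21).

*Property (d) for $\lambda_0>\omega_{\max}$.* Now $Q$ has rank two. At a real frequency where $E_{\rm W}\ne0$, we have $U_{\rm W}\propto(Y_v+r_{\rm W}Y_u)\wedge Y_<$. Here $Y_u,Y_v$ carry unit current, and $Y_<$ is the mode that grows towards the right.

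The first factor is the asymptotic form of the solution in the plane $w_{\rm W}$ that contains no growing mode. Its current, $|r_{\rm W}|^2-1$, is non-positive. Likewise $U_{\rm B}\propto(Y_u+r_{\rm B}Y_v)\wedge Y_>$, where $Y_>$ grows towards the left and $|r_{\rm B}|\le1$.

The main term of (A.4) is therefore $E_\infty\,\big(1-r_{\rm W}r_{\rm B}\,e^{i\ell(k_u-k_v)}\big)$. This gives (21) with $r=r_{\rm W}r_{\rm B}$.

## Appendix B. Averaging the logarithm

**A uniform bound.** For any $R>\Lambda_0$ and all large $L$,

$$
\int_{-R}^R|u_L(\omega+i\eta)|\,d\omega\le C,\qquad0\le\eta\le1 . \tag{B.1}
$$

To prove this, let $D$ be the upper half-disc of radius $2R$, and $h$ its harmonic measure seen from $iR$. By subharmonicity,

$$
u_L(iR+i\eta)\le\int_{\partial D}u_L(\lambda+i\eta)\,dh(\lambda).
$$

The left-hand side is bounded below, by (b) and (7). The density of $h$ is bounded above on $\partial D$, and bounded away from zero on $[-R,R]$. By (20), the positive part of $u_L$ has a uniformly bounded integral on $\partial D+i\eta$. The negative part then has a bounded integral on $[-R,R]+i\eta$, which proves (B.1).

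**Removing the singularities.** For a holomorphic function $g$, define

$$
\mathcal I[g]=\int_0^1\ln|g(t+iy)|\,dt .
$$

This functional is continuous under locally uniform convergence to any entire $g\not\equiv0$. Indeed, by Hurwitz's theorem one can factor out the finitely many zeros near the segment, and $\int_0^1\ln|t-\zeta|\,dt$ is continuous in $\zeta$. The same factorization gives the $L^1$ convergence used in section 3.5.

For $\omega$ in the support of $f$, consider the entire functions

$$
G_{\omega,\theta}(\zeta)=\mathcal P\big(\omega;\,e^{i\theta_j+i\zeta k_j'}\big).
$$

They form a compact family. None vanishes identically, because $G_{\omega,\theta}\to1$ as $\zeta\to i\infty$. So $F(\omega,\theta)=\mathcal I[G_{\omega,\theta}]$ is continuous, and (21) implies

$$
\int_0^1u_L\Big(\omega+\frac t\ell+i\eta\Big)dt-u_\infty(\omega)=F\big(\omega,\ell k(\omega)\big)+o(1)
$$

uniformly in $\omega$.

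By (B.1) and the smoothness of $f$, inserting this average over $t$ changes the left-hand side of (24) by $O(1/\ell)$. The mean of $F$ over $\theta$ is $M(\omega,y)$, since $t$ only translates the phases. It remains to show that $\int f(\omega)F(\omega,\ell k(\omega))\,d\omega$ tends to the integral of $f$ times this mean.

**Equidistribution.** The function $F$ is invariant under a common shift of the $\theta_j$. It is therefore a uniform limit of finite sums of terms $F_\nu(\omega)e^{i\nu\cdot\theta}$, with continuous $F_\nu$ and integer vectors $\nu$ such that $\sum_j\nu_j=0$.

If the analytic function $\nu\cdot k(\omega)$ is not constant, its stationary points are isolated. The corresponding term then tends to zero by the Riemann–Lebesgue lemma. Above $\omega_{\max}$ only multiples of $k_u-k_v$ occur, and this function is strictly increasing.

Below $\omega_{\max}$, suppose that $\nu\cdot k$ is constant on an interval. By analyticity it is constant on all of $(-\omega_{\max},\omega_{\max})$. Three observations then fix $\nu$.

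1. At $\omega_{\max}$, $k_1'$ diverges while $k_1'+k_2'$, $k_u'$ and $k_v'$ stay bounded. Hence $\nu_1=\nu_2$.
2. At $-\omega_{\max}$ the merging roots are $k_u$ and $k_2$. Hence $\nu_u=\nu_2$.
3. The roots sum to zero, so $(\nu_v-\nu_2)k_v$ is constant. Hence $\nu_v=\nu_2$.

Together with $\sum_j\nu_j=0$, this forces $\nu=0$. Only the mean survives, which proves (24).
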